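# The exact rate of convergence for the largest complete excursion of a Lindley process. Application to local score

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_n^*$ be the height of the highest excursion completed by time $n$ by the Lindley process of a centered random walk with unit variance. Let $\theta_n^*$ be the time this excursion takes to reach its top. Chabriac, Lagnoux, Mercier and Vallois proved that $(U_n^*/\sqrt n,\theta_n^*/n)$ converges weakly. We show that the Kolmogorov distance $\Delta_n$ to the limit satisfies $cL_n\le\sup_{m\ge n}\Delta_m\le CL_n$, where $L_n=\mathbb E[\epsilon^2\min(1,|\epsilon|/\sqrt n)]$, $\epsilon$ is a step of the walk, and $c,C$ are absolute constants. No further assumption is made. In particular, $\Delta_n=O(n^{-1/2})$ if and only if the third moment is finite. When the position of the excursion is also recorded, the exact order under a third moment becomes $\ln n/\sqrt n$. We also write the limit density in closed form.

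*Keywords:* Lindley process, local score, Berry–Esseen inequality, reflected Brownian motion, ladder heights.
*MSC:* 60F17, 60G50, 60J65.

## 1 Introduction

**1.1** To locate an unusual region in a DNA or protein sequence, one gives a score to each position and looks for the segment with the greatest total [8]. In the basic model, the scores $\epsilon_1,\epsilon_2,\dots$ are independent copies of a random variable $\epsilon$. Set
$$S_n=\epsilon_1+\dots+\epsilon_n,\qquad U_n=S_n-\min_{0\le i\le n}S_i,\qquad \overline U_n=\max_{k\le n}U_k .$$
Then $(U_n)$ is the Lindley process and $\overline U_n$ is the local score. We assume throughout that $\mathbb E\epsilon=0$ and $\mathbb E\epsilon^2=1$.

The Brownian limit of $\overline U_n/\sqrt n$ is studied in [3]. Etienne and Vallois [6] obtained the rate $\sqrt{\ln n/n}$ for bounded scores. To take the length of the segment into account, Chabriac, Lagnoux, Mercier and Vallois [2] introduced the height $U_n^*$ and the rise time $\theta_n^*$ of the highest complete excursion. They proved that this pair converges, jointly with the position of the excursion, and expressed the limit density through an integrated expectation. Statistical applications are given in [10], and the limit law of the position in [11]. We know of no earlier rate of convergence for the pair.

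**1.2** We determine this rate for every law of $\epsilon$ (Theorem 3.1). It is given by the truncated third moment familiar from Katz's form of the Berry–Esseen inequality [9]. The upper bound holds for $\overline U_n$ too, which removes both the logarithm and the boundedness assumption from [6]. The matching lower bound is in the spirit of the two-sided estimates for sums in [7]. For the five variables considered in [2], a logarithm appears and cannot be removed (Theorem 3.3).

**1.3** Berry–Esseen bounds for the maximum of a walk go back to Nagaev [13], and we use one due to Arak [1]. Such bounds concern a fixed barrier, whereas $\theta_n^*$ is the difference of two times which are not stopping times. We cut the path at these times and use ladder heights to return to first passage problems.

These problems are treated by Lindeberg's method, with a boundary correction in the manner of Siegmund [15]. The closest recent work is that of Denisov, Tarasov and Wachtel [4, 5] on walks conditioned to stay positive. Their errors involve $(\mathbb E|\epsilon|^3)^3$, and they expect the first power to be correct. We need the first power, and obtain it for the survival probability in (4.3).

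Section 2 gives the limit law and Section 3 states the main results. All proofs are in Section 4. The letters $c,C$ denote positive absolute constants which may change from line to line, and the constants in $O(\cdot)$ are absolute in the proofs.

## 2 Theoretical results

### 2.1 Notation

Let $B$ be a Brownian motion, $U(t)=|B(t)|$ and $\overline U(t)=\max_{s\le t}U(s)$. Let $U^*(t)$ be the maximum of $U$ up to its last zero before $t$. It is reached at a time $f^*(t)$, inside an excursion interval $(g^*(t),d^*(t))$. Put $\theta^*(t)=f^*(t)-g^*(t)$.

The time at which $B$ hits $u$ has distribution function $F_u(t)=\operatorname{erfc}(u/\sqrt{2t})$. We set $F_u(t)=0$ for $t\le0$, and $\overline F_u=1-F_u$.

Let $\alpha$ be the last zero of $U$ before it hits $1$, let $\alpha+\xi$ be this hitting time, and let $\chi$ be the next zero. It is classical that $\alpha$ and $\xi$ are independent and that, with $\gamma=\sqrt{2q}$,
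$$\mathbb Ee^{-q\alpha}=\frac{\tanh\gamma}{\gamma},\qquad \mathbb Ee^{-q\xi}=\frac{\gamma}{\sinh\gamma},\qquad \mathbb Ee^{-q\chi}=\frac{e^{-\gamma}}{\cosh\gamma}.\tag{2.1}$$
Their densities are bounded by $Cs^{-1/2}e^{-cs}$, $Ce^{-cs}$ and $C(1+s)^{-3/2}$ respectively. That of $\xi$ is
$$p_\xi(s)=\pi^2\sum_{k\ge1}(-1)^{k+1}k^2e^{-k^2\pi^2s/2}.$$
From now on, $\alpha,\xi,\chi$ denote *independent* variables with these laws. Since $\mathbb P(U^*(t)\le x)=\mathbb P(x^2\chi>t)$, the density of $U^*(1)$ is at most $C(1+x)^{-3}$.

### 2.2 Distribution of the pair $(U^*(t),\theta^*(t))$

The following consequence of excursion theory makes the density of [2] explicit. Its product form is what we shall compare with the walk.

**Theorem 2.1.** *The law of $(U^*(t),\theta^*(t),g^*(t),d^*(t)-f^*(t))$ is*
$$\frac{dx}{x}\,\mathbb P(x^2\xi\in dj)\,\mathbb P(x^2\alpha\in di)\,\mathbb P(x^2\xi\in dl)\,\mathbb P(x^2\chi>t-i-j-l)\,1_{\{i+j+l\le t\}}.\tag{2.2}$$
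*In particular, $(U^*(t),\theta^*(t))$ has density*
$$\frac{2}{x^3}\,p_\xi\Big(\frac{y}{x^2}\Big)\sum_{k\ge0}(-1)^k(2k+1)\operatorname{erfc}\Big(\frac{(2k+1)x}{\sqrt{2(t-y)}}\Big),\qquad x>0,\ 0<y<t.$$

## 3 Application to the discrete case

As in [2], let $g_n$ be the last zero of $(U_k)_{k\le n}$ and $U_n^*=\overline U_{g_n}$. Let $f_n^*$ be the last $k\le g_n$ with $U_k=U_n^*$. Let $g_n^*\le f_n^*\le d_n^*$ be the nearest zeros on either side, and $\theta_n^*=f_n^*-g_n^*$. Define
$$\Delta_n=\sup_{x,y}\big|\mathbb P(U_n^*\le x\sqrt n,\ \theta_n^*\le yn)-\mathbb P(U^*(1)\le x,\ \theta^*(1)\le y)\big|,$$
$$L_n=\mathbb E\big[\epsilon^2\min(1,|\epsilon|/\sqrt n)\big],\qquad \beta=\mathbb E|\epsilon|^3\in[1,\infty].$$
Note that $L_n$ decreases to $0$ and $\sqrt nL_n$ increases to $\beta$.

**Theorem 3.1.** *For every centered law with unit variance and every $n\ge1$:*

1. *$\Delta_n\le CL_n$, and $\sup_x|\mathbb P(\overline U_n\le x\sqrt n)-\mathbb P(\overline U(1)\le x)|\le CL_n$.*
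2. *$\sup_{m\ge n}\Delta_m\ge cL_n$.*
3. *If $\beta<\infty$, then $\liminf_{m\to\infty}\sqrt m\,\Delta_m\ge c\beta$.*

Since $L_n=n^{-1/2}\int_0^{\sqrt n}\mathbb E[\epsilon^2;|\epsilon|>u]\,du$, we deduce at once:

**Corollary 3.2.** *We have $\Delta_n=O(n^{-1/2})$ if and only if $\beta<\infty$, and never $\Delta_n=o(n^{-1/2})$. For $0<\delta<1$, we have $\Delta_n=O(n^{-\delta/2})$ if and only if $\mathbb E[\epsilon^2;|\epsilon|>u]=O(u^{-\delta})$.*

Let $\Delta_n^{(5)}$ be the Kolmogorov distance between $(g_n^*/n,f_n^*/n,d_n^*/n,\theta_n^*/n,U_n^*/\sqrt n)$ and its Brownian counterpart at time $1$.

**Theorem 3.3.** *We have $\Delta_n^{(5)}\le CL_n\ln(e/L_n)$. If $\beta<\infty$, then*
$$\liminf_{n\to\infty}\frac{\sqrt n}{\ln n}\,\mathbb P(g_n^*=0)>0 .$$
*Hence $\Delta_n^{(5)}$ is then exactly of order $\ln n/\sqrt n$.*

**Remark 3.4.** When $\beta=\infty$, we do not prove item 2 of Theorem 3.1 without the supremum over $m$, and we do not claim that the logarithm in Theorem 3.3 is needed.

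## 4 Proofs

### 4.1 Proof of Theorem 2.1

Under Itô's measure, the height of an excursion of $U$ has intensity $x^{-2}dx$. Given the height $x$, the times of rise and fall are independent copies of $x^2\xi$, by Williams' decomposition [14, Ch. XII].

Let $\ell$ be the local time. Integrate over $s$ the identity
$$\mathbb E\big[e^{-q\ell^{-1}(s)};\ \overline U(\ell^{-1}(s))\le x\big]=e^{-s\gamma\coth(\gamma x)}$$
of [2, §4.2]. This shows that the measure $\mathbb E[1_{\{\overline U(i)\le x\}}d\ell(i)]$ has Laplace transform $\tanh(\gamma x)/\gamma$, so it equals $x\,\mathbb P(x^2\alpha\in di)$. The compensation formula and the Markov property at the end of the excursion give (2.2).

Integrating out $i$ and $l$ leaves $\psi((t-j)/x^2)$, where $\psi(s)=\mathbb P(\alpha+\xi\le s<\alpha+\xi+\chi)$. By (2.1), the Laplace transform of $\psi$ is
$$\frac{\sinh\gamma}{q\cosh^2\gamma}=\frac2q\sum_{k\ge0}(-1)^k(2k+1)e^{-(2k+1)\gamma}.$$
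It remains to invert term by term. ∎

### 4.2 Auxiliary results in the discrete setting

In Sections 4.2–4.4 we assume $\beta<\infty$, and $K$ is a large absolute constant. Under $\mathbb P_z$, the walk or the Lindley process starts from $z$. For $z\ge0$, put
$$\tau_z=\min\{k\ge1:z+S_k\le0\},\quad \omega(z)=\mathbb E|z+S_{\tau_z}|,\quad \zeta=\tau_0,\quad h=\omega(0)>0 .$$
Let $\sigma_a$ be the first $k\ge1$ with $S_k\notin(0,a]$. This exit occurs at the *top* or at the *bottom*.

Let $T_a$ be the first $k$ with $U_k>a$, and put $O_a=U_{T_a}-a$ and $p(a)=\mathbb P(T_a<\zeta)$. Let $G_a$ be the last zero of $U$ before $T_a$, let $Z_a$ be the first zero after $T_a$, and put $J_a=T_a-G_a$.

The cycles of $U$ between zeros are i.i.d. Hence $G_a$ is independent of $(J_a,O_a)$, and the latter has the law of $(T_a,O_a)$ given $T_a<\zeta$.

We use two classical facts. First, by the Berry–Esseen inequality, there is an absolute $C_0\ge1$ such that
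$$\mathbb P(\pm S_m>\rho)\ge\tfrac14\qquad\text{for }\rho\ge\beta,\ m=\lceil C_0\rho^2\rceil.\tag{4.1}$$
Second, Arak's theorem [1] reads, in the i.i.d. case,
$$\Big|\mathbb P\big(\max_{k\le m}S_k<u\big)-\overline F_u(m)\Big|\le\frac{C\beta}{u+\sqrt m}\sum_{k=1}^m\frac{(u+\beta)\sqrt m}{(u+\beta+\sqrt k)(k+u^2)\sqrt{m-k+1}} .$$
The sum is bounded for $u\ge\beta$. Using monotonicity for $u<\beta$, we get
$$|\mathbb P(\tau_u\le t)-F_u(t)|\le \frac{C\beta}{u+\sqrt t}.\tag{4.2}$$
By symmetry and continuity, this also holds for upward and for strict passages. We shall also use $|\partial_uF_u(t)|\le C/(u+\sqrt t)$.

For constant boundaries, the next bound is due to Mogul'skii [12].

**Lemma 4.1.** *Let $X$ be the walk or the Lindley process, with any starting point. Let $b_k\ge0$ be nonincreasing. Then*
$$\mathbb E\sum_{k\ge1}(X_k-b_k)^+1_{\{\max_{i<k}X_i\le b_k\}}\le C\beta .$$
*In particular, $\omega(z)\le C\beta$ and $\mathbb EO_a\le C\beta$.*

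**Proof.** At most one term is nonzero. For $\rho\ge\beta$, let $N(\rho)$ count the indices $k$ with $\max_{i<k}X_i\le b_k\le X_{k-1}+\rho$. Suppose $k$ is counted. By (4.1), with conditional probability at least $1/4$ we have $X_{k-1+m}>b_k$, and then no index from $k+m$ on is counted. Thus $\mathbb EN(\rho)\le C\rho^2$.

The $k$-th term is at most $\epsilon_k^+$. If it exceeds $\beta$, then $\epsilon_k>\beta$ and $k$ satisfies the above condition with $\rho=\epsilon_k$. By independence, the expectation is at most $\beta+C\,\mathbb E[\epsilon^3;\epsilon>\beta]$. ∎

**Lemma 4.2.** *For $a\ge\beta$ and $z,t\ge0$:*

- (a) *$\sup_{z\le a}\mathbb P_z(T_a>t)\le Ce^{-ct/a^2}$, and $\mathbb E[(\beta+O_a)e^{cT_a/a^2}]\le C\beta$.*
- (b) *$\mathbb E[\tau_z\wedge t]\le C(z+\omega(z))(\beta+\sqrt t)$.*
- (c) *$a\le h/p(a)\le a+C\beta$, and $\mathbb P_z(\text{top})=z/a+O(\beta/a)$ for $z\le a$.*
- (d) *$\mathbb P(\sigma_a>t)\le C(h/a)e^{-ct/a^2}$ for $t\ge a^2$, and $\sum_k\mathbb P(\sigma_a>k)e^{ck/a^2}\le Cha$.*
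- (e) *$\mathbb P(T_a<\zeta,\ T_a\le t)\le Ch(\beta+\sqrt t)/a^2$.*

**Proof.** (a) Iterate (4.1). For the second bound, Lemma 4.1 gives $\mathbb E[O_a;T_a>k]\le C\beta\,\mathbb P(T_a>k)$.

(b) Take $m$ as in (4.1) with $\rho=\beta+\sqrt t$. Run successive copies of $\tau_z$ until their sum reaches $m$, and let $N$ be the number of copies used. Wald's identity gives
$$\mathbb EN\,\mathbb E[\tau_z\wedge m]\le2m,\qquad \mathbb EN\,(z+\omega(z))\ge\mathbb ES_m^-\ge\rho/4 .$$
Divide the first inequality by the second.

(c) Optional stopping at $\sigma_a$ gives $h=p(a)\big(a+\mathbb E[O_a+\omega(a+O_a)]\big)$ and $\mathbb E_zS_{\sigma_a}=z$. Apply Lemma 4.1.

(d) Combine (b) at time $\lceil a^2\rceil$ with (a).

(e) For integer $t$, the probability is at most $a^{-2}\mathbb ES_{\sigma_a\wedge t}^2=a^{-2}\mathbb E[\sigma_a\wedge t]$. Apply (b). ∎

**Lemma 4.3.** *Let $0<b\le\infty$ and let $m\ge1$ be an integer. Let $v(s,z)$ be smooth on $[0,m]\times\mathbb R$ and odd in $z$. Assume that $v_s+\frac12v_{zz}=0$ for $0\le z\le b$, and that $|v_{zzz}|+|v_{sz}|+|v_{szz}|\le\Gamma_k$ on $[k,k+1]\times\mathbb R$. Put*
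$$\hat v(s,z)=v(s,z)+\omega(z)v_z(s,0),\qquad \varrho=\sigma_b\wedge m .$$
*Then, for $0\le z\le b$,*
$$\big|\mathbb E_z[\hat v(\varrho,S_\varrho);S_\varrho>0]-\hat v(0,z)\big|\le C\beta\sum_{k<m}\Gamma_k\,\mathbb P_z(\sigma_b>k).$$

**Proof.** Let $z\in[0,b]$ and $Y=z+\epsilon$. Taylor's formula gives $\mathbb Ev(k+1,Y)=v(k,z)+O(\beta\Gamma_k)$. Since $v$ is odd and $Y^-\le|\epsilon|$,
$$\mathbb E[v(k+1,Y);Y\le0]=-v_z(k+1,0)\,\mathbb EY^-+O(\beta\Gamma_k).$$
The Markov property gives $\mathbb E[\omega(Y);Y>0]=\omega(z)-\mathbb EY^-$. The terms in $\mathbb EY^-$ cancel, and $\omega\le C\beta$, so
$$\mathbb E[\hat v(k+1,Y);Y>0]=\hat v(k,z)+O(\beta\Gamma_k).$$
Sum over the steps before $\varrho$. ∎

A first consequence is that, for $m\ge1$,
$$\mathbb P(\tau_z>m)=\overline F_z(m)+\omega(z)\sqrt{\frac{2}{\pi m}}+O\Big(\frac{\beta(z+\omega(z))}{m}\Big).\tag{4.3}$$
Indeed, for $m\le4\beta^2$ the error term dominates every other term, by Lemma 4.2(b). For larger $m$, apply Lemma 4.3 up to time $\lfloor m/2\rfloor$, with $b=\infty$, $v(s,z)=\operatorname{erf}(z/\sqrt{2(m-s)})$ and $\Gamma_k=Cm^{-3/2}$. Use (4.2) for the remaining time, and bound both errors by Lemma 4.2(b).

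### 4.3 Distributions of $J_a$, $G_a$ and $Z_a$

For an interval $I\subset[0,\infty)$, define the weight
$$W_a(I)=\min\Big\{\frac{\beta+\sqrt{\sup I}}{a},\ e^{-c\inf I/a^2}\Big\}.$$
The constant $c$ in it may decrease from line to line. These weights will make the errors summable over the scales of $a$.

**Lemma 4.4.** *For $a\ge K\beta$,*
$$|\mathbb P(J_a\in I)-\mathbb P(a^2\xi\in I)|\le C\frac\beta aW_a(I),\tag{4.4}$$
$$|\mathbb P(G_a\in I)-\mathbb P(a^2\alpha\in I)|\le C\frac\beta ae^{-c\inf I/a^2},\tag{4.5}$$
$$|\mathbb P(Z_a>t)-\mathbb P(a^2\chi>t)|\le \frac{C\beta}{a+\sqrt t}.\tag{4.6}$$

**Proof.** By the density bounds of Section 2.1, it is enough to compare distribution functions at integers $t$.

**1) Exit from an interval.** Fix $z\in(0,a]$ and put $d=\min(z,a-z)$. Let $\Pi_+(t)$ and $\Pi_-(t)$ be the $\mathbb P_z$-probabilities of exit by time $t$ at the top and at the bottom. The Brownian analogue of $\Pi_+$ is
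$$V(t,z)=\sum_{k\ge0}\big(F_{(2k+1)a-z}(t)-F_{(2k+1)a+z}(t)\big).$$
Decompose the passage above $a$ according to the side of exit. By (4.2) and Lemma 4.1,
$$\Pi_+(t)+\int_0^t\Pi_-(t-s)\,dF_a(s)=F_{a-z}(t)+O\Big(\frac{\beta}{d+\sqrt t}+\frac\beta a\Big).$$
A symmetric equation holds for $\Pi_-$. The Brownian probabilities satisfy both equations without error. Since $F_a'\le Ca^{-2}$, Gronwall's lemma yields
$$|\Pi_+(t)-V(t,z)|\le \frac{C\beta}{d+\sqrt t},\qquad t\le3a^2.\tag{4.7}$$

**2) $J_a$ for $t\le3a^2$.** Let $\eta$ be a smooth even function, equal to $1$ on $[-\frac58,\frac58]$ and to $0$ outside $[-\frac34,\frac34]$. Apply Lemma 4.3 from $z=0$, with
$$b=a/2,\quad m=t,\quad v(s,z)=V(t-s,z)\,\eta(z/a),\quad\Gamma_k=Ca^{-3}.$$
By (2.1), $\hat v(0,0)=hV_z(t,0)=(h/a)\,\mathbb P(a^2\xi\le t)$.

On $\{S_\varrho>0\}$, compare $\hat v(\varrho,S_\varrho)$ with the conditional probability of $\{T_a<\zeta,\ T_a\le t\}$ at time $\varrho$:

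- If $S_\varrho\le a/2$, then $\varrho=t$ and both vanish.
- If $a/2<S_\varrho\le5a/8$, they differ by $O(\beta/a)$, by (4.7).
- Otherwise both are bounded. This case needs a step larger than $a/8$, so it has probability at most $C\beta a^{-3}\mathbb E\varrho$.

Lemma 4.2(b) and (e) therefore give
$$\mathbb P(T_a<\zeta,\ T_a\le t)=\frac ha\,\mathbb P(a^2\xi\le t)+O\Big(\frac{h\beta(\beta+\sqrt t)}{a^3}\Big).$$

**3) $J_a$ for $t>3a^2$.** Extend $z/a-V(t,z)$ to all $z$ by its sine series
$$\overline V(t,z)=\frac2\pi\sum_{k\ge1}\frac{(-1)^{k+1}}{k}\sin\Big(\frac{k\pi z}a\Big)e^{-k^2\pi^2t/(2a^2)} .$$
Apply Lemma 4.3 from $0$, with
$$b=a,\quad m=t-\lceil a^2\rceil,\quad v(s,z)=\overline V(t-s,z),\quad \Gamma_k=Ca^{-3}e^{-c(t-k)/a^2}.$$
Now $\hat v(0,0)=(h/a)\,\mathbb P(a^2\xi>t)$.

On $\{\sigma_a>m\}$, (4.7) and Lemma 4.2(c) show that $\hat v(m,S_m)$ is within $C\beta/a$ of the conditional probability of $\{t<T_a<\zeta\}$. At a top exit by time $m$, the equality $\overline V(\cdot,a)=0$ gives
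$$|\hat v|\le Ca^{-1}(\beta+O_a)e^{-c(t-T_a)/a^2}.$$
Hence, by Lemma 4.2(a) and (d),
$$\mathbb P(t<T_a<\zeta)=\frac ha\,\mathbb P(a^2\xi>t)+O\Big(\frac{h\beta}{a^2}e^{-ct/a^2}\Big).$$
Dividing the results of steps 2 and 3 by $p(a)=(h/a)(1+O(\beta/a))$ proves (4.4).

**4) $G_a$.** Let $\phi$ be $4a$-periodic, with $\phi(z)=1-|z|/a$ on $[-2a,2a]$. By Lemma 4.2(a) and (c),
$$\mathbb P(G_a>t)=\mathbb E[\phi(U_t);T_a>t]+O\big(\beta a^{-1}e^{-ct/a^2}\big).$$
Put $v(s,z)=\mathbb E\phi(z+B(s))$. Then $v(s,a)=0$, $v_z(s,0)=0$ and $v(s,0)=\mathbb P(a^2\alpha>s)$.

The function $v_{zz}$ is $2/a$ times an alternating sum of heat kernels centered on $2a\mathbb Z$. From this for $s\le a^2$, and from the Fourier series for $s\ge a^2$,
$$|v_z|\le Ca^{-1}e^{-cs/a^2},\qquad |v_{zz}|\le Ca^{-1}s^{-1/2}e^{-cs/a^2}.$$

Started from $z$, the Lindley process is the maximum of $z+S_k$ and of the process started from $0$. At time $k$, the latter has the law of $\max_{i\le k}S_i$. So the Berry–Esseen inequality and (4.2) give, for every interval $H$,
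$$\mathbb P(U_k\in H,\ T_a>k)\le C\frac{|H|+\beta}{\sqrt{k+1}}e^{-ck/a^2}.\tag{4.8}$$
For $k>2a^2$, we have first conditioned at time $k-\lceil a^2\rceil$ and used Lemma 4.2(a).

It follows that, for $s\ge\beta^2$,
$$\sup_y\mathbb E\big[|v_{zzz}(s,U_k+y)|;T_a>k\big]\le R(s,k):=\frac{Ce^{-c(s+k)/a^2}}{a\sqrt{s(k+1)}} .$$
Indeed, for $s\le a^2$, cut $[0,a]$ into intervals of length $\sqrt s$. The suprema of $|v_{zzz}(s,\cdot+y)|$ on these intervals add up to at most $C/(as)$. For $s\ge a^2$, use $|v_{zzz}|\le Ca^{-3}e^{-cs/a^2}$.

Consider $v(t+\beta^2-k,U_k)$, stopped at $T_a\wedge t$. At the step from $k$ to $k+1$, write $s=t+\beta^2-k-1$. The mean changes for two reasons:

- The step is $\epsilon$ instead of a standard normal variable. By Taylor's formula with integral remainder, this costs $C\beta R(s,k)$.
- The process is reflected. This costs at most $\|v_{zz}(s,\cdot)\|_\infty\,\mathbb E[\epsilon^2;U_k\le|\epsilon|,T_a>k]$, which is at most $C\beta R(s,k)$ by (4.8).

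The sum over $k<t$ is $O(\beta a^{-1}e^{-ct/a^2})$. The contribution of $\{T_a\le t\}$ obeys the same bound, by the estimate of $v_z$ and Lemma 4.2(a). So do the errors made in replacing $v(\beta^2,\cdot)$ by $\phi$, and $v(t+\beta^2,0)$ by $v(t,0)$. This proves (4.5).

**5) $Z_a$.** We first record a *replacement rule*. If $Y\ge0$ satisfies $\mathbb P(Y>s)\le Ca/(a+\sqrt s)$, then splitting at $Y=N/2$ gives
$$\mathbb Ee^{-c(N-Y)^+/a^2}\le \frac{Ca}{a+\sqrt N}.$$
Suppose that an event, given variables independent of $G_a$, confines $G_a$ to an interval within $[N-Y,\infty)$. By (4.5), replacing $G_a$ by $a^2\alpha$ changes its probability by at most $C\beta/(a+\sqrt N)$. By (4.4), the same holds for $J_a$ and $a^2\xi$.

Given the past at $T_a$, the time $Z_a-T_a$ is distributed as $\tau_{a+O_a}$. Replace it by an independent time of law $F_a$. By (4.2) and Lemma 4.2(a), this changes $\mathbb P(Z_a>t)$ by at most
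$$C\,\mathbb E\frac{\beta+O_a}{a+\sqrt{(t-T_a)^+}}\le\frac{C\beta}{a+\sqrt t}.$$
Then write $T_a=G_a+J_a$ and apply the rule twice. ∎

We have $\{U_n^*\le a\}=\{Z_a>n\}$ and $\{\overline U_n\le a\}=\{G_a+J_a>n\}$. Using monotonicity for $a<K\beta$, we obtain for all $a\ge0$
$$|\mathbb P(U_n^*\le a)-\mathbb P(U^*(n)\le a)|+|\mathbb P(\overline U_n\le a)-\mathbb P(\overline U(n)\le a)|\le\frac{C\beta}{\sqrt n}.\tag{4.9}$$

### 4.4 The upper bounds under a third moment

A prime refers to the walk $-S$, and $x-$ to a limit of levels increasing to $x$. Put
$$Q(dx,j)=\mathbb P\big(j<\zeta,\ S_j=\max_{i\le j}S_i\in dx\big),\qquad \kappa(dx,j)=\frac{p'(x-)}{p(x)}Q(dx,j).$$

For $x>0$, cut the path at $g_n^*=i$, $f_n^*=i+j$ and $d_n^*=i+j+l$. The four pieces contribute:

- $\mathbb P(U_i=0,\overline U_i\le x)=\mathbb P(G_x=i)/p(x)$;
- $Q(dx,j)$;
- $p'(x-)\,\mathbb P(J'_{x-}=l)$;
- $\mathbb P(U^*_{n-i-j-l}<x)$.

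Hence, on $\{U_n^*>0\}$, the law of $(U_n^*,\theta_n^*,g_n^*,d_n^*-f_n^*)$ is
$$\kappa(dx,j)\,\mathbb P(G_x=i)\,\mathbb P(J'_{x-}=l)\,\mathbb P(Z_{x-}>n-i-j-l)\,1_{\{i+j+l\le n\}}.\tag{4.10}$$
In view of (2.2), it remains to compare $\kappa$ with $\kappa^B(dx,dj)=x^{-1}dx\,\mathbb P(x^2\xi\in dj)$.

Fix $r\ge K\beta$. A *band* is a set $\mathcal S=\{(x,j):b^-(j)<x\le b^+(j)\}$, where $b^-\le b^+$ are nonincreasing functions with values in $[r,2r]$.

**Lemma 4.5.** *If a band $\mathcal S$ is contained in $(r,2r]\times I$, then*
$$|\kappa(\mathcal S)-\kappa^B(\mathcal S)|\le C\frac\beta rW_r(I).$$
*In particular, $\kappa((r,2r]\times I)\le CW_r(I)$.*

**Proof.** Let $(x_m,j_m)_{m\ge0}$ be the weak ascending ladder heights and epochs of $S$. The increments $x_{m+1}-x_m$ have mean $h'$ and are independent of the past. Set
$$\Sigma=\sum_m(x_{m+1}-x_m)1_{\{(x_m,j_m)\in\mathcal S,\ j_m<\zeta\}},\qquad \Lambda=\int_r^{2r}1_{\{(a,T_a)\in\mathcal S,\ T_a<\zeta\}}\,da .$$
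Then $\mathbb E\Sigma=h'Q(\mathcal S)$. The sections of $\mathcal S$ at fixed $a$ are intervals, so (4.4) and Lemma 4.2(c) give
$$\mathbb E\Lambda=h\kappa^B(\mathcal S)+O(h\beta r^{-1}W_r(I)).$$
Moreover $\kappa=(h'/h)(1+O(\beta/r))Q$ on $\mathcal S$, and $\kappa^B(\mathcal S)\le CW_r(I)$. It is thus enough to prove
$$\mathbb E|\Sigma-\Lambda|\le Ch\beta r^{-1}W_r(I).\tag{4.11}$$

For $a\in[x_m,x_{m+1})$, the walk first exceeds $a$ at time $j_{m+1}$. We therefore pass from $\Sigma$ to $\Lambda$ by changing first $j_m$ into $j_{m+1}$, and then $x_m$ into $a$. Write $\overline S_k=\max_{i\le k}S_i$.

*Change of time.* The $m$-th indicator can change only if some $k\in(j_m,j_{m+1}]$ with $k\le\zeta$ satisfies one of the following conditions:

- exactly one of $(\overline S_{k-1},k-1)$ and $(\overline S_{k-1},k)$ lies in $\mathcal S$;
- $k=\zeta$ and $(\overline S_{k-1},k-1)\in\mathcal S$.

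By monotonicity, there are at most three such $k$ along the whole path. The first condition is known at time $k-1$. The second is known at time $\zeta$, when the ladder step is still unfinished. In both cases, Lemma 4.1 bounds the conditional mean of $x_{m+1}-x_m$ by $C\beta$.

The existence of such a $k$ forces $T_r<\zeta$, $T_r\le\sup I$ and $\sigma_{2r}>\inf I-1$. By Lemma 4.2(c)–(e), this has probability at most $C(h/r)W_r(I)$.

*Change of height.* The error is at most
$$\sum_\pm\ \sum_{k\in I,\ k<\zeta}(S_k-b^\pm(k))^+1_{\{\overline S_{k-1}\le b^\pm(k)\}} .$$
Let $t=\sup I$. The terms with $k\le T_{r/2}$ are at most $(\epsilon_k-r/2)^+$, so their total mean is at most $C\beta r^{-2}\mathbb E[\sigma_{r/2}\wedge t]$. By Lemma 4.1 applied at $T_{r/2}$, the other terms have total mean at most $C\beta\,\mathbb P(T_{r/2}<\zeta,\ T_{r/2}\le t)$. By Lemma 4.2, both quantities are at most $Ch\beta r^{-2}\min(\beta+\sqrt t,r)$.

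If $\inf I\ge8r^2$, apply Lemma 4.1 instead at time $\lceil\inf I\rceil-1$. This gives the bound $C\beta\,\mathbb P(\sigma_{2r}>\inf I-1)$, and Lemma 4.2(d) completes the proof of (4.11). ∎

**Lemma 4.6.** *Let $(a_1,a_2]\subset(r,2r]$, and let $I$ be $[0,y]$ or $(y,n]$ with $0\le y\le n$. Consider the event*
$$\{U^*\in(a_1,a_2],\ \theta^*\in I,\ g^*\le t_1,\ f^*\le t_2,\ d^*\le t_3\}.$$
*Its probabilities at time $n$ for the walk and for Brownian motion differ by at most $C\beta n^{-1/2}W_r(I)$.*

**Proof.** Put $I_1=I\cap(n/2,n]$, with the convention $W_r(\emptyset)=0$. After decreasing $c$ on the right, we have
$$W_r(I_1)\le Crn^{-1/2}W_r(I).\tag{4.12}$$
This is clear for $r\ge\sqrt n$. For smaller $r$, it follows from the exponential term in the weight.

By (4.10), the probability for the walk is $\int_{(a_1,a_2]\times I}\Psi\,d\kappa$, where
$$\Psi(x,j)=\mathbb P\big(G\le t_1,\ G+j\le t_2,\ G+j+J'\le t_3\wedge n,\ G+j+J'+Z>n\big).$$
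Here $G,J',Z$ are independent copies of $G_x,J'_{x-},Z_{x-}$. Let $\Psi^B$ be the same expression with $x^2\alpha,x^2\xi,x^2\chi$.

Replace $Z$ by means of (4.6), using the exponential tails of $G$ and $J'$. Then replace $G$ and $J'$ by the replacement rule. We get
$$|\Psi-\Psi^B|(x,j)\le \frac{C\beta}{r+\sqrt{n-j}} .$$
By Lemma 4.5, the $\kappa$-integral of this bound is at most $C\beta n^{-1/2}W_r(I)+C\beta r^{-1}W_r(I_1)$. This is of the required size by (4.12).

To estimate $\int\Psi^B\,d(\kappa-\kappa^B)$, condition on $(\alpha,\xi,\chi)$. Every constraint on $(x,j)$ has the form $Ax^2+A'j\le t$ with $A,A'\ge0$, or is the negation of such a constraint. So the constraints define a band, and Lemma 4.5 applies.

If $4r^2(\alpha+\xi+\chi)\le n/2$, the last constraint forces $j>n/2$, and the error is at most $C\beta r^{-1}W_r(I_1)$. The opposite case has probability at most $Cr/\sqrt n$, and error at most $C\beta r^{-1}W_r(I)$. We conclude by (4.12). ∎

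We now sum over scales, assuming $n\ge\beta^2$. By (4.9), heights below $2K\beta$ have probability $O(\beta/\sqrt n)$ in both models.

For the five variables, apply Lemma 4.6 with $r=2^kK\beta$, $k\ge0$. The weights are at most $\min(1,2\sqrt n/r)$, whence
$$\Delta_n^{(5)}\le C\frac{\beta}{\sqrt n}\ln\frac{e\sqrt n}{\beta}.\tag{4.13}$$

For the pair, let $0\le y\le n$ and $r_0=\max(K\beta,\sqrt y)$. In both models,
$$\mathbb P(U^*\le x,\theta^*\le y)=\mathbb P(U^*\le x\wedge r_0)-\mathbb P(U^*\le x\wedge r_0,\theta^*>y)+\mathbb P(r_0<U^*\le x,\theta^*\le y).$$
The first term is handled by (4.9). For the second, use the scales $r=2^{-k}r_0\ge K\beta$, $k\ge1$, whose weights $e^{-cy/r^2}$ have a bounded sum. For the third, use the scales $r=2^kr_0$, $k\ge0$, whose weights are at most $(\beta+\sqrt y)/r\le2^{1-k}$. Therefore
$$\Delta_n\le C\beta/\sqrt n.\tag{4.14}$$
This last bound is trivial when $n<\beta^2$.

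### 4.5 Proof of the upper bounds in Theorems 3.1 and 3.3

We no longer assume $\beta<\infty$. Put
$$\lambda(s)=\mathbb E\Big[\epsilon^2\min\Big(1,\frac{|\epsilon|}s\Big)\Big],\qquad \mu(s)=\mathbb E\Big[\epsilon^2\min\Big(\frac{|\epsilon|}s,\frac s{|\epsilon|}\Big)\Big]\le\lambda(s).$$
Let $s=\sqrt n$, so that $L_n=\lambda(s)$. We may suppose $L_n\le c_0$ for a small absolute constant $c_0$.

The number $b=\mathbb E[\epsilon;|\epsilon|\le s]$ satisfies $|b|\le\mu(s)/s$. Let $\tilde\epsilon=\epsilon1_{\{|\epsilon|\le s\}}$, except that on an independent event of probability $|b|/(s+|b|)$ we set $\tilde\epsilon=-s\operatorname{sgn}b$. Then $\tilde\epsilon$ is centered, $|\tilde\epsilon|\le s$, and
$$\mathbb P(\tilde\epsilon\ne\epsilon)\le\frac{2\mu(s)}n,\qquad \mathbb E|\tilde\epsilon|^3\le2s\mu(s),\qquad \varsigma^2:=\mathbb E\tilde\epsilon^2=1-L_n+O(\mu(s)).\tag{4.15}$$

Apply (4.14) to $\hat\epsilon=\tilde\epsilon/\varsigma$. This gives
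$$\sup_{x,y}\big|\mathbb P(U_n^*\le x\sqrt n,\theta_n^*\le yn)-\mathbb P(\varsigma U^*(1)\le x,\theta^*(1)\le y)\big|\le C\mu(\sqrt n).\tag{4.16}$$
By the bound on the density of $U^*(1)$, removing $\varsigma$ costs at most $C|1-\varsigma|\le CL_n$. Thus $\Delta_n\le CL_n$. The same argument applied to (4.9) and (4.13) gives the bounds for $\overline U_n$ and $\Delta_n^{(5)}$. ∎

### 4.6 Proof of the lower bounds in Theorem 3.1

The error has two sources: the variance carried by very large steps, and the overshoots. We bound each from below and then show that one of them must be visible.

**1) Loss of variance.** The Kolmogorov distance between $U^*(1)$ and $\varsigma U^*(1)$ is at least $c|1-\varsigma|$. So (4.15) and (4.16) give, when $L_n\le c_0$,
$$\lambda(\sqrt n)\le C_1\Delta_n+C_1\mu(\sqrt n),\tag{4.17}$$
with an absolute constant $C_1\ge1$.

**2) Overshoots shift the law.** Suppose in this step that $|\epsilon|\le2\sqrt n$. We claim that, for $K\beta\le a\le\sqrt n$,
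$$\mathbb P(U_n^*\le a)-\mathbb P(U^*(n)\le a)\ge\frac{c}{\sqrt n}\big(\mathbb EO_a+\omega(a)\big)-\frac{C\beta a}{n}.\tag{4.18}$$
Condition at $T_a$, and set $m=n-T_a$ and $u=a+O_a\le3\sqrt n$. The conditional probability of $\{U_n^*\le a\}$ is $\mathbb P(\tau_u>m)$, which is at least $\mathbb P(\tau_a>m)$.

If $T_a\le n/2$, apply (4.3) at both $u$ and $a$ and take the average. We get
$$\mathbb P(\tau_u>m)-\overline F_a(m)\ge c\,\frac{O_a+\omega(a)}{\sqrt n}-\frac{C\beta u}{n}.$$
If $T_a>n/2$, the left side is at least $-C\beta/a$ by (4.2). By Lemma 4.2(a), discarding this event costs $O(\beta a/n)$.

It remains to compare $\mathbb E\overline F_a(n-T_a)$ with $\mathbb P(U^*(n)\le a)$. By (4.4) and (4.5), the tail functions of $T_a$ and $a^2(\alpha+\xi)$ differ at $t$ by at most $C\beta a^{-1}e^{-ct/a^2}$. The required difference is thus at most
$$C\frac\beta a\int_0^ne^{-c(n-t)/a^2}dF_a(t)\le \frac{C\beta a^2}{n^{3/2}}\le\frac{C\beta a}{n}.$$
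This proves (4.18).

**3) Overshoots are not small on average.** For every $x>0$,
$$\int_0^{2x}\big(\mathbb EO_a+\omega(a)\big)\,da\ge c\,x\,\mathbb E\big[|\epsilon|\min(|\epsilon|,x)^2\big]=c\,x^2\mu(x).\tag{4.19}$$
To see this, let $0<\rho\le x/3$ and $E_k=\{-\rho\le S_k-S_i\le x\text{ for all }i\le k\}$. By time reversal, $\sum_{k\ge0}\mathbb P(E_k)$ is the mean exit time of $S$ from $[-\rho,x]$. By optional stopping, this is at least $\rho x$.

On $E_k$ we have $U_k\le x$ and $\overline U_k\le U_k+\rho$. Suppose that $\epsilon_{k+1}=y>0$, and take $\rho=\min(y,x)/3$. Then each level in $[U_k+\rho,U_k+2\rho)\subset[0,2x]$ is first exceeded at time $k+1$, with overshoot at least $y/3$. Summing over $k$ and integrating over $y$ gives
$$\int_0^{2x}\mathbb EO_a\,da\ge\frac{x}{27}\,\mathbb E[\epsilon^+\min(\epsilon^+,x)^2].$$
The same argument, with the unreflected walk $-S$ in place of $U$, treats $\omega$ and $\epsilon^-$. Weak and strict passages coincide for almost every level.

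**4) Return to the original law.** Let $L_n\le c_0$. Hats refer to the steps $\hat\epsilon$ of Section 4.5. They satisfy $|\hat\epsilon|\le2\sqrt n$ and $\hat\beta\le C\sqrt nL_n$.

Let $K\hat\beta\le a\le\sqrt n$. Since $\hat U_k^*$ is nondecreasing in $k$, (4.15) and (4.6) give
$$\mathbb P\big(\hat U_n^*\le a,\ \tilde\epsilon_k\ne\epsilon_k\text{ for some }k\le n\big)\le\frac{2L_n}{n}\sum_{k=1}^n\mathbb P(\hat U_{k-1}^*\le a)\le\frac{CL_na}{\sqrt n}.$$
Also $|\mathbb P(U^*(n)\le\varsigma a)-\mathbb P(U^*(n)\le a)|\le CL_na/\sqrt n$. Comparing with the original walk at level $\varsigma a$, we get
$$\mathbb P(\hat U_n^*\le a)-\mathbb P(U^*(n)\le a)\le\Delta_n+CL_na/\sqrt n .$$
By (4.18), it follows that $\mathbb E\hat O_a+\hat\omega(a)\le C(\sqrt n\,\Delta_n+aL_n)$.

Insert this in (4.19) with $x=\eta\sqrt n$ and $\eta\le1/2$. The levels $a<K\hat\beta$ contribute at most $C\hat\beta^2$, by Lemma 4.1. Moreover,
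$$\mu(x)\le C\hat\mu(x)+x\,\mathbb E[|\epsilon|;|\epsilon|>\sqrt n]\le C\hat\mu(x)+L_n .$$
We obtain
$$\mu(\eta\sqrt n)\le C\big(\Delta_n/\eta+L_n\big)\qquad\text{if }L_n\le\min(c_0,\eta^2).\tag{4.20}$$

**5) Proof of item 3.** If $\beta<\infty$, then $s\mu(s)\to\beta$ and $\sqrt nL_n\to\beta$. Multiplying (4.20) by $\eta\sqrt n$ gives
$$\beta\le C\liminf_n\sqrt n\,\Delta_n+C\eta\beta .$$
Take $\eta$ small.

**6) Proof of item 2.** Put $D=\sup_{m\ge n}\Delta_m$, and assume first that $L_n\le c_1$, where $c_1\le c_0$ is chosen below. Fix an integer $A\ge4C_1$. Considering separately $t\le1$, $1<t\le A/2$ and $t>A/2$, one checks that
$$\min(t,1/t)\le2\big[\min(t,1)-\min(t/A,1)\big]+\tfrac2A\min(t,1).$$
Hence $\mu(s)\le2[\lambda(s)-\lambda(As)]+2\lambda(s)/A$. Together with (4.17), this gives, for $s=\sqrt m$ with $m\ge n$,
$$\lambda(As)\le q\lambda(s)+D/2,\qquad q=1-\frac1{4C_1}.$$
By iteration, $L_{A^{2j}n}\le q^jL_n+2C_1D$ for every $j\ge1$.

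Now apply (4.20) at time $A^{2j}n$ with $\eta=A^{-j}$, and then (4.17) at time $n$. Provided $c_1\le A^{-2j}$, we get
$$L_n\le C_1D+C_1\mu(\sqrt n)\le CA^jD+Cq^jL_n .$$
Choose $j$ so that $Cq^j\le1/2$, and set $c_1=\min(c_0,A^{-2j})$. Then $D\ge cL_n$.

If $L_n>c_1$, apply this result at the first $m>n$ with $L_m\le c_1$. It suffices to note that $L_m\ge L_{m-1}/\sqrt2\ge c_1/\sqrt2$ and $L_n\le1$. ∎

### 4.7 Proof of the lower bound in Theorem 3.3

Assume $\beta<\infty$, and let $M$ be the height of the first cycle. We have $g_n^*=0$ whenever $M>0$, $\zeta\le n$, and all later complete excursions up to time $n$ are strictly lower than $M$.

By (4.9), for a suitable absolute $K'$, for large $n$ and for $x>K'\beta$,
$$\mathbb P(U_n^*<x)\ge c\min(x,\sqrt n)/\sqrt n .$$
Since $U_k^*$ is nondecreasing in $k$, the Markov property at $\zeta$ and Lemma 4.2(b), (c) give
$$\mathbb P(g_n^*=0)\ge\frac{c}{\sqrt n}\int_{K'\beta}^{\sqrt n}p(a)\,da-\mathbb P(\zeta>n)\ge\frac{h}{\sqrt n}\Big(c\ln\frac{\sqrt n}{K'\beta}-C\Big).$$
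By (2.2), $g^*(1)$ has no atom at $0$. Hence $\Delta_n^{(5)}\ge\mathbb P(g_n^*=0)$. ∎
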